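\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cF}{{\cal F}}
\newcommand{\CC}{\mathbb C}
\newcommand{\rep}[1]{{\bf #1}}
\newcommand{\crep}[1]{\overline{\bf #1}}
\newcommand{\Tr}{{\rm Tr}\,}

\begin{document}

\title{THE SMALLEST GRAND UNIFIED GROUP FOR THE GENERALIZED COVARIANT DERIVATIVE}
\author{Claude}
\date{Autonomous unpublished manuscript}



\maketitle
\begin{abstract}
In a generalized Yang-Mills theory the vector and scalar bosons share one
adjoint representation. We ask which simple groups allow these scalars to
break both $SU(5)$ and the electroweak group. For an odd number of families
and arbitrary fermion representations, the rank must be at least 14, and
$SU(15)$ is the only solution of that rank. The bound is attained even when
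the charged fermion masses and mixings are prescribed. If there are no
charged fermions beyond three families, the quark masses single out
$Sp(N)$, $N\geq45$, with all the families in one irreducible representation.
\end{abstract}

\section{Unification with a generalized covariant derivative}
\noindent
A generalized Yang-Mills theory (GYMT) assigns to each generator of a Lie
group either a vector or a scalar boson, and puts them all in one covariant
derivative. It was introduced by Chaves and Morales,~\cite{CM1} following an
idea of Fairlie and Ne'eman.~\cite{FN} They went on to propose a grand
unified theory (GUT) based on $SU(6)$, with a family in the $\rep{15}$ and
with the vector bosons and both Higgs fields in the $\rep{35}$.~\cite{CM2}
They argued that this is the only possibility at rank 5, and left open where
the massive leptoquarks find their longitudinal degrees of freedom.

The model has two further problems, both noticed in a sequel.~\cite{CM3} The
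GUT Higgs commutes with $SU(5)$, so twelve leptoquarks stay massless, and the
up quark has no Yukawa coupling. The remedy offered for the first was to let
the singlet scalar multiply the hypercharge generator as well. This gives a
mass term, but it supplies no Goldstone bosons and is not $SU(5)$ invariant.

Related theories break $SU(5)$ by other means. In the gauge-Higgs GUTs based
on $SU(6)$, $SO(11)$ and $SU(14)$, this is done by boundary conditions in
extra dimensions or by additional scalars.~\cite{GHU} Kojima, Takenaga and
Yamashita obtain the GUT Higgs from the gauge field of
$SU(5)\otimes SU(5)$, but this group is not simple and its adjoint contains
no electroweak Higgs.~\cite{KTY} Yamatsu places a family in the fundamental
of a symplectic group and finds the electroweak Higgs in its adjoint, but he
breaks the GUT group with other scalars and leaves a gauge-Higgs version
open.~\cite{Y}

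Here we require all the breaking to come from the covariant derivative of a
simple group, and we let the group and the fermion representations be
arbitrary. Under the conditions listed in Section 2 we prove three results.

(A) {\it With an odd number of families the rank is at least 14. At rank 14
the group is $SU(15)$, and its fundamental is $\rep{10}+\rep5$ under
$SU(5)$.}

(B) {\it This bound is sharp. There are $SU(15)$ theories in which the
Goldstone count is exact, the light fermions are exactly three families, and
the charged mass matrices are as close as we please to any given ones.}

(C) {\it Suppose the only fermions are three families and singlets. Then
up-type masses that are nonzero and not all equal are possible if and only if
the group is $Sp(N)$, $N\geq45$, with the families in a single copy of its
fundamental.}

For the theories in (C) we also find exactly which mass matrices can occur.
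All statements about masses are at tree level.

\section{Short review of the theory}
\noindent
Let $G$ be compact, simple and simply connected, and let $\fg$ be the space
of its hermitian generators. Split it orthogonally as $\fg=\fh\oplus\fm$.
The generalized covariant derivative is
\begin{equation}
D=\gamma^\mu(\partial_\mu+iA_\mu)+\gamma^5\varphi\, ,\qquad
A_\mu\in\fh\, ,\quad\varphi\in\fm\, .
\end{equation}
Each vector boson needs its own gauge parameter. The variation
$\delta A_\mu=-\partial_\mu\epsilon+i[\epsilon,A_\mu]$ stays in $\fh$ for all
$\epsilon(x)\in\fh$ only if $\fh$ is a subalgebra, so we take it to be one.
This holds in Ref.~\cite{CM3}. It fails in Ref.~\cite{CM2}, where the
commutator of two vector leptoquarks can be a Higgs generator.

In Ref.~\cite{CM2} the fermions fill a representation $V=V_L\oplus V_R$ whose
two parts have opposite chiralities. We call such a multiplet of {\it Dirac
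type}, and we allow something more general. Let $M$ be a unitary
representation of $G$ with an invariant antiunitary map $J$, $J^2=-1$, and
let $\omega(x,y)=\langle Jx,y\rangle$ be its symplectic form. Choose an
$\fh$-invariant subspace $L$ such that $M=L\oplus JL$ is an orthogonal sum.
The left-handed part $\xi$ of $\psi$ takes values in $L$, and the
right-handed part is its charge conjugate, with values in $JL$. The Dirac
type is the case
\begin{equation}
M=V\oplus V^*\, ,\qquad L=V_L\oplus V_R^*\, .
\end{equation}
With fermion term $\frac12\overline\psi iD\psi$, and a constant phase
absorbed in $\xi$, the expanded lagrangian of Ref.~\cite{CM2} becomes
\begin{eqnarray}
{\cal L}&=&\xi^\dagger i\bar\sigma^\mu(\partial_\mu+iA_\mu)\xi
-\frac12\left[\omega(\xi,\varphi\xi)+{\rm h.c.}\right]\nonumber\\
&&-\frac1{4g^2}|F_{\mu\nu}|^2
+\frac1{2g^2}\left|\partial_\mu\varphi+i[A_\mu,\varphi]\right|^2\, .
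\label{lag}
\end{eqnarray}
The invariant norm is fixed by $|T_3|=1$, where $T_3$ is weak isospin. There
is no scalar potential, so any constant $\varphi$ is a classical vacuum. In
it the squared masses of the vector bosons are given by the quadratic form
$|[x,\varphi]|^2$ on $\fh$. The fermion mass matrix is the symmetric form
$\omega(\,\cdot\,,\varphi\,\cdot\,)$ on $L$.

Let $\fs$ be the Standard Model algebra, with $Q=T_3+Y$, and let
$\cF=\rep{10}+\crep5$ be a family. We say that a GYMT is a {\it GUT with $n$
families} if the following conditions hold.
\begin{enumerate}
\item[(i)] $\fh$ contains the Georgi-Glashow algebra
$su(5)\supset\fs$,~\cite{GG} and with it the leptoquarks
$X=(\rep3,\rep2)_{-5/6}$.
\item[(ii)] Under $su(5)$, $L=n\cF\oplus R$ with $R$ self-conjugate.
\item[(iii)] Some $\varphi_0\in\fm$ commutes with $\fs$ and gives mass to
$X$.
\item[(iv)] $\fm$ contains a Higgs doublet $(\rep1,\rep2)_{1/2}$.
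\end{enumerate}
The second condition is the usual count of chiral families, and it allows any
number of vector-like fermions.

We write $e_1,\ldots,e_5$ for the weights of the $\rep5$, and
$\tau=2T_3={\rm diag}(0,0,0,1,-1)$. The center of $SU(5)$ lies in $U(1)_Y$,
so a Higgs doublet can occur only in an irrep of 5-ality $\pm1$, and $X$ only
in one of 5-ality 0. Branching rules and reality properties are taken from
Ref.~\cite{Sl}. The group $Sp(N)$ has rank $N$.

\section{The choice of the group}
\noindent
We take $n$ odd and derive one constraint from the bosons and one from the
fermions.

The map $x\mapsto[x,\varphi_0]$ commutes with $\fs$ and sends $\fh$ into
$\fm$. By (iii) it is nonzero on the irreducible multiplet $X$, so its image
is a second copy of $X$. These are the Goldstone bosons. Therefore
\begin{equation}
\hbox{\it $X$ occurs at least twice in the adjoint of $G$.}
\label{twice}
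\end{equation}
The weights of $X$ are roots of $su(5)$, and all roots are Weyl conjugate. It
follows that the eigenvalue 2 of ${\rm ad}\,\tau$ is degenerate. This is the
counterpart of the known fact that an adjoint Higgs in a string model
requires a level greater than one.~\cite{Di}

Under $su(5)$ we have $M=L\oplus L^*$. By (ii) its character satisfies
\begin{equation}
\chi_M\equiv\chi_{\rep5}+\chi_{\crep5}+\chi_{\rep{10}}+\chi_{\crep{10}}
\pmod 2\, ,
\label{parity}
\end{equation}
meaning that the difference is twice a virtual character. In particular
$e_1$ has odd multiplicity in $M$. Call a weight {\it even} if it is twice a
weight. The weight $e_1$ is not even.

Recall that every character of $SU(N)$ is a unique polynomial, with integer
coefficients, in the characters $\lambda_1,\ldots,\lambda_{N-1}$ of the
exterior powers of the fundamental.~\cite{BtD} Equation (\ref{parity}) rules
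out three kinds of embedding.

(a) Suppose $su(5)\subset su(10)\subset\fg$, and the fundamental of $su(10)$
is $\rep5+\rep5$. On an element of $SU(5)$ with eigenvalues $x_i$, the
$\lambda_k$ are the coefficients of
\begin{equation}
\prod_i(1+qx_i)^2\equiv\prod_i(1+q^2x_i^2)\pmod2\, .
\end{equation}
Then only even weights can have odd multiplicity in $M$, a contradiction.

(b) Suppose $su(5)\subset su(10)\subset\fg$, and the fundamental of $su(10)$
is the $\rep{10}$. Let $\zeta=e^{2\pi i/5}$ and $\theta=e^{2\pi i/3}$, and
consider the two elements of $SU(5)$
\begin{equation}
u=\zeta\,{\rm diag}(1,1,1,\theta,\theta^2)\, ,\qquad
u'=\zeta\,{\rm diag}(1,\theta,\theta,\theta^2,\theta^2)\, .
\end{equation}
On the $\rep{10}$ both have the eigenvalues $\zeta^2$, $\zeta^2\theta$,
$\zeta^2\theta^2$ with multiplicities 4, 3, 3. They are thus conjugate in
$SU(10)$, and $\chi_M(u)=\chi_M(u')$. But $\chi_{\rep5}(u)=2\zeta$ and
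$\chi_{\rep5}(u')=-\zeta$, so (\ref{parity}) says that
$3(\zeta+\zeta^{-1})$ is twice an algebraic integer. The number
$\zeta+\zeta^{-1}$ is a root of $x^2+x-1$, hence a unit. Then $3/2$ would be
an algebraic integer, which is false.

(c) Suppose $\fg=su(N)$ with $N>10$, and the fundamental is $\rep5+\crep5$
plus singlets. Since $M$ is self-conjugate, the polynomial $\chi_M$ is
unchanged by $\lambda_k\leftrightarrow\lambda_{N-k}$. On $SU(5)$ we have
$\lambda_k=\lambda_{N-k}$, so two distinct monomials related by this exchange
cancel modulo 2. Each remaining monomial restricts to a square, or to a
square times $\lambda_{N/2}$. If $N$ is even, write the fundamental as
$U'+\rep1$, with $U'$ self-conjugate of dimension $N-1$. Then
\begin{equation}
\lambda_{N/2}=\Lambda^{N/2}U'+\Lambda^{N/2-1}U'=2\Lambda^{N/2}U'\, .
\end{equation}
So $\chi_M$ is a sum of squares modulo 2. Again only even weights can have
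odd multiplicity, a contradiction.

We now go through the simple groups, beginning with the exceptional ones. All
irreps of $E_8$ are real, so each occurs an even number of times in the
symplectic representation $M$. This contradicts (\ref{parity}).

The other four exceptional algebras are contained in that of $E_7$. Every
self-conjugate irrep of $SU(5)$ is real, so the symplectic $\rep{56}$ of
$E_7$ restricts to $A\oplus A^*$ with $\dim A=28$. Up to conjugation, the
nontrivial irreps of $SU(5)$ of dimension less than 35 are $\rep5$,
$\rep{10}$, $\rep{15}$ and $\rep{24}$. On them $\Tr\tau^2=2,6,14,20$. Hence
${\rm Tr}_A\tau^2\leq20$ and ${\rm Tr}_{\rep{56}}\tau^2\leq40$.

On the other hand $e^{2\pi i\tau}=1$, so $\tau$ lies in the coroot lattice of
$E_7$. This lattice is even, and
${\rm Tr}_{\rep{56}}\tau^2=12(\tau,\tau)$ when coroots have square 2. Thus
$(\tau,\tau)=2$ and $\tau$ is a coroot. The eigenvalue 2 of
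${\rm ad}\,\tau$ is then simple in $E_7$, which contradicts (\ref{twice}) for
$E_7$ and for all its subgroups.

Let $G$ then be classical, of rank at most 14, with defining representation
$U$. For $su(N)$ we have $\dim U\leq15$. For $so(N)$ and $sp(N)$ we have
$\dim U\leq29$ and $U$ is self-conjugate. The table lists every possibility
for the nonsinglet part of $U$, up to overall conjugation.
\begin{center}
\begin{tabular}{lll}
algebra & nonsinglet part of $U$ & excluded by\\ \hline
$su(N)$ & $\rep5$ & (\ref{twice})\\
$su(N)$ & $\rep5+\rep5$ & (a)\\
$su(N)$ & $\rep{10}$ & (b)\\
$su(N)$, $N>10$ & $\rep5+\crep5$ & (c)\\
$su(10)$ & $\rep5+\crep5$ & (iv)\\
$su(15)$ & $\rep5+\rep5+\rep5$,\ \ $\rep5+\rep5+\crep5$ & (iv)\\
$su(15)$ & $\rep{15}$,\ \ $\rep{10}+\crep5$ & (iv)\\
$su(15)$ & $\rep{10}+\rep5$ & not excluded\\ \hline
$so(N)$, $sp(N)$ & $\rep5+\crep5$ & (\ref{twice})\\
$so(N)$, $sp(N)$ & $2(\rep5+\crep5)$ & (a)\\
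$so(N)$, $sp(N)$ & $\rep{10}+\crep{10}$ & (b)\\
$so(N)$, $sp(N)$ & $\rep{24}$ & (iv)
\end{tabular}
\end{center}
In the rows marked (\ref{twice}), the only irreps of 5-ality 0 in the adjoint
are singlets and one $\rep{24}$. In the rows marked (iv), the adjoint lies in
$U\otimes U^*$, which contains only the 5-alities $0$ and $\pm2$. In the
orthogonal and symplectic rows marked (a) and (b), the subspace
$\rep5+\rep5$ or $\rep{10}$ is isotropic, and the required $su(10)$ is the one
that acts on it and on its dual.

Only $SU(15)$ with $U=\rep{10}+\rep5$ is left, and (A) is proved. In
particular {\it no choice of fermions can repair the $SU(6)$ model}.

\section{The gauge fields of $SU(15)$}
\noindent
The surviving $U$ has the same content as the fermion multiplet of
Ref.~\cite{CM2}, but it is now the fundamental of the group. (In the older
$SU(15)$ theories all the generators are vectors and the fundamental is a
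left-handed $\rep{10}+\crep5$.~\cite{SU15}) Let $Z$ be the generator equal to
1 on the $\rep{10}$ and to $-2$ on the $\rep5$. With $Z$ as a subindex, the
adjoint is
\begin{equation}
\rep{224}=\rep{24}_0+\rep{24}'_0+\rep{75}_0+\rep1_0
+(\rep5+\rep{45})_3+(\crep5+\crep{45})_{-3}\, .
\end{equation}
We take $\fh=su(5)$, so there are 24 vectors and 200 real scalars. The
scalars $\rep{24}'$ are
\begin{equation}
\Sigma(x)=x|_{\rep{10}}\oplus(-3x)|_{\rep5}\, ,\qquad x\in su(5)\, .
\end{equation}
They are orthogonal to $\fh$ because
${\rm Tr}_{\rep{10}}\,xy=3\,{\rm Tr}_{\rep5}\,xy$. The same relation gives
$|\Sigma(x)|^2=3|x|^2$.

Choose $\varphi_0=v\Sigma(Y)+wZ$ with $v\neq0$. Since
$[x,\varphi_0]=v\Sigma([x,Y])$, the unbroken algebra is exactly $\fs$, and
\begin{equation}
m_X^2=3\left(\frac56\right)^2v^2=\frac{25}{12}v^2\, .
\end{equation}
The twelve leptoquarks absorb the twelve scalars $\Sigma(x)$ with $x$
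orthogonal to $\fs$. This answers the question of Ref.~\cite{CM2}: {\it the
longitudinal modes are in the $\rep{24}'$, for which the $\rep{35}$ of
$SU(6)$ has no room}.

The $\rep5$ and the $\rep{45}$ each contain a Higgs doublet. Let $\eta$ be a
nonzero combination of their neutral components. Then $\varphi_0+\eta$ leaves
only color and electric charge unbroken. Because $({\rm ad}\,T_1)^2=1/4$ on
doublets,
\begin{equation}
m_W^2=|[T_1,\eta]|^2=\frac14|\eta|^2\, .
\label{mW}
\end{equation}
With $n$ copies of $U=\rep{10}_L+\rep5_R$ as fermions, conditions (i)--(iv)
all hold, and the theory is free of anomalies. So rank 14 is attained by a
multiplet of Dirac type, with no extra fermions.

\section{The fermions and their masses}
\noindent
The model just given still has massless up quarks. This cannot be avoided
with multiplets of Dirac type, for any group.

Indeed, suppose that the fermions left massless by $\varphi_0$ are $n\cF$ and
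singlets. The massive ones cancel in the virtual character $V_L-V_R$, and
this character is invariant under the Weyl group of $su(5)$. The weights
$e_1+e_4$ of $u$ and $e_2+e_3$ of $u^c$ therefore have the same multiplicity
$p$ in it. So $p$ of the massless $u$ lie in $V_L$, while $n-p$ of the
massless $u^c$ are conjugates of fields in $V_R$. The numbers of color
triplets of charge $2/3$ in $V_L$ and in $V_R$ differ by $2p-n$, which is not
zero for odd $n$. Their mass matrix is not square. Hence {\it a theory of
Dirac type with an odd number of families has a massless up-type quark}.

The more general multiplets of Section 2 remove this obstruction without
raising the rank. We first embed three families so that they have the desired
masses, and then make all the other fermions heavy.

Let
\begin{equation}
K=K_{10}\oplus K_{\bar5}=(\rep{10}\oplus\crep5)\otimes\CC^3\, ,
\end{equation}
and let $\fp\subset\fg_\CC$ be the sum of $\rep5$, $\rep{45}$ and their
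conjugates. Fix $\eta$ with nonzero components in both the $\rep5$ and the
$\rep{45}$. It is well known that $SU(5)$-invariant Yukawa couplings to these
two multiplets give arbitrary mass matrices $m_u$, $m_d$, $m_e$.~\cite{GJ}
They supply the symmetric and antisymmetric parts of $m_u$, and two
independent combinations of $m_d$ and $m_e^T$. The desired mass form on $K$
can thus be written
\begin{equation}
y(k,k'_{10},\eta)+y(k',k_{10},\eta)\, ,
\label{target}
\end{equation}
where $k_{10}$ is the component of $k$ in $K_{10}$. Here $y$ is an invariant
trilinear form on $K\times K_{10}\times\fp$, symmetric when its first two
arguments lie in $K_{10}$. We may assume that $m_u$ is invertible, since such
matrices are dense.

Put $z=Z/|Z|$ and $V_r=U\otimes\CC^3\otimes\fg_\CC^{\otimes r}$. For
$t\in K_{10}\subset U\otimes\CC^3$ and $x\in\fp$, define the isometries
\begin{equation}
a(t)=t\otimes z^{\otimes r}\, ,\qquad
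j(t\otimes x)=\frac1{\sqrt r}\sum_{i=1}^r
t\otimes z^{\otimes(i-1)}\otimes x\otimes z^{\otimes(r-i)}\, .
\end{equation}
They commute with $SU(5)$, and
\begin{equation}
\eta\,a(t)=(\eta t)\otimes z^{\otimes r}+\sqrt r\,j(t\otimes[\eta,z])\, ,
\end{equation}
where the first term is orthogonal to the image of $j$. The map
$x\mapsto[x,z]$ is invertible on $\fp$. We can therefore define an
$SU(5)$-equivariant map $b:K\to V_r^*$ by
\begin{equation}
b(k)\big(j(t\otimes[x,z])\big)=\sqrt{2/r}\;y(k,t,x)\, ,
\end{equation}
with $b(k)=0$ on the orthogonal complement of the image of $j$. Then
\begin{equation}
b(k)\big(\eta\,a(t)\big)=\sqrt2\,y(k,t,\eta)\, .
\label{bya}
\end{equation}
We fix $r$ so large that $b^\dagger b<1/2$. The map $b$ is injective on
$K_{10}$ because $m_u$ is invertible.

Conservation of 5-ality in $y$ determines the $Z$ charges. For $k\in K_{10}$
only the part of $\fp$ with $Z=3$ contributes, so $b(K_{10})$ has $Z=-4$. For
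$k\in K_{\bar5}$ only the part with $Z=-3$ contributes, so $b(K_{\bar5})$ has
$Z=2$. The image of $a$ has $Z=1$.

Next let $B$ be the full exterior algebra of $(\Lambda^5U)\otimes\CC^3$. The
representation $\Lambda^5U$ contains an $SU(5)$ singlet with $Z=-10$. If the
powers of $q$ record $Z$, the $SU(5)\times U(1)_Z$ character of $B$ is
therefore $(1+q^{-10})^3$ times the character of a representation. Take
\begin{equation}
V=(U\otimes\CC^3)\oplus(U\otimes\CC^3\otimes B)\oplus(V_r\otimes B)\, ,
\qquad M=V\oplus V^*\, .
\label{V}
\end{equation}
We regard $V_r$ as the part of the third summand that has degree zero in $B$.

Let $c_0:K\to M$ be an equivariant isometry that sends $K_{\bar5}$ into the
dual of the first summand, where it has $Z=2$, and sends $K_{10}$ into the
$Z=-9$ part of the second summand. With $\Pi$ the projection onto $K_{10}$,
set
\begin{equation}
\iota=\frac1{\sqrt2}\,a\Pi+b
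+c_0\left(1-\frac12\Pi-b^\dagger b\right)^{1/2}\, .
\end{equation}
The three terms have orthogonal images, so $\iota$ is an isometry. For
$v,v'\in V$ and $f,f'\in V^*$ the mass form is
\begin{equation}
\omega\big(v+f,\eta(v'+f')\big)=f(\eta v')+f'(\eta v)\, .
\end{equation}
It pairs each summand of (\ref{V}) only with its own dual, so $c_0$ does not
contribute to it. By (\ref{bya}), $\omega(\iota k,\eta\,\iota k')$ {\it is
exactly the desired form} (\ref{target}).

It remains to choose $L$. Let $P\subset M$ consist of all the $\rep{10}$'s
and $\crep5$'s in $M$, together with all the $SU(5)$ irreps in $V$ other than
$\rep5,\crep5,\rep{10},\crep{10}$. Then $M=P\oplus JP$ is an orthogonal sum,
$P$ is stable under $Z$, and $\iota K\subset P$. For any orthogonal
$SU(5)$-invariant splitting $P=P_+\oplus P_-$ we may take
\begin{equation}
L=P_+\oplus JP_-\, .
\end{equation}
The mass matrix produced by $Z$ is, up to sign, the block of $Z$ that maps
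$P_+$ to $P_-$. We will make this block surjective, with kernel $\iota K$.

Write $P=\bigoplus_\rho\rho\otimes E_\rho$, where $\rho$ runs over the irreps
of $SU(5)$. The summands that contain $B$, and their duals, contribute to
$E_\rho$ a subspace of some dimension $d_\rho$. Because of the factor
$(1+q^{-10})^3$, this dimension is divisible by 8, and no eigenvalue of $Z$
occurs there more than $3d_\rho/8$ times. For $\rho=\rep{10}$ and $\crep5$ we
have $d_\rho\geq48$, and the first summand and its dual add three more
dimensions. We split the spaces $E_\rho$ in three steps.

First, $\iota K_{\bar5}$ determines a three-dimensional subspace of
$E_{\crep5}$ on which $Z=2$. We put it in $P_+$, and it lies in the kernel.

Second, $\iota K_{10}$ determines a three-dimensional subspace $C$ of
$E_{\rep{10}}$. It has components only at $Z=1,-4,-9$, and it projects
injectively to each of the three. By the Vandermonde determinant,
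$C\oplus ZC\oplus Z^2C$ is a $Z$-stable space of dimension 9. We put
$C\oplus ZC$ in $P_+$, and its orthogonal complement within this space in
$P_-$. For $c,c'\in C$, the vector $Z(c+Zc')$ lies in $C\oplus ZC$ only if
$c'=0$. So on this space the block has kernel $C$, and it is surjective by a
count of dimensions.

Third, what is left of $E_\rho$ is $Z$-stable and has even dimension, namely
$d_\rho-6$ for the $\rep{10}$ and $d_\rho$ otherwise. No eigenvalue fills
more than half of it, since $3d/8+3\leq(d-6)/2$ for $d\geq48$. Order an
orthonormal eigenbasis by eigenvalue, and pair the $i$th vector of the first
half with the $i$th vector of the second half. The two vectors of a pair have
different eigenvalues. We put their sum in $P_+$ and their difference in
$P_-$. On this part the block is diagonal, and its entries are half the
differences of the eigenvalues, so it is invertible.

Thus $Z$ gives mass to every fermion except $\iota K$. Also
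$L\cong3\cF\oplus P_-\oplus P_-^*$, so (ii) holds and there are no anomalies.

Finally take $\varphi_0=w\,(Z+\varepsilon\Sigma(Y))$ with $\varepsilon$ small
and nonzero. The rank of the mass matrix cannot drop under a small
perturbation, and the three chiral families cannot get a mass while $\fs$ is
unbroken. So the massless space is still $3\cF$, and it tends to $\iota K$ as
$\varepsilon\to0$. In the vacuum $\varphi_0+\eta$, the light mass matrices
are the restriction of $\omega(\,\cdot\,,\eta\,\cdot\,)$ to this space, up to
corrections of order $1/w$. Choosing $\varepsilon$ small and then $w$ large
brings them as close as we please to (\ref{target}). At the same time the
leptoquarks and all the other fermions become arbitrarily heavy, while
$m_W=|\eta|/2$ stays fixed. This proves (B).

\section{The theories without extra charged fermions}
\noindent
Suppose now that $n=3$ and that $R$ contains only singlets. We put no limit
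on the rank. By Section 3 the group is classical, and we again call its
defining representation $U$. The eigenvalues of $\tau$ on $M$ are $0$ and
$\pm1$. We use this to restrict the irreps in $M$, much as color was used by
Gell-Mann, Ramond and Slansky.~\cite{GRS}

Let $S$ be the sum of the positive eigenvalues of $\tau$ on $U$. A $\rep5$ or
$\crep5$ contributes 1 to $S$, and every other nontrivial irrep contributes
at least 3. For the higher symmetric powers of $\rep5$ and $\crep5$ this is
clear. For the other irreps, the Weyl orbit of the highest weight already
gives three positive eigenvalues. The two rows of the table marked
(\ref{twice}) are excluded at any rank. Hence $S\geq2$ for $su(N)$, and
$S\geq3$ for $so(N)$ and $sp(N)$.

Conjugate $\tau$ into the dominant chamber, with integer coordinates
$\tau_1\geq\tau_2\geq\cdots$. The highest weights of $U$ and $U^*$ take the
value $\tau_1\geq1$ on $\tau$. Every other nonspinorial fundamental weight
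takes a value at least $\tau_1+\tau_2\geq2$. A spinorial one takes the value
$S/2\geq3/2$, except in $so(2l)$ with $\tau_l\neq0$. There its value is at
least $(l-2)/2$, which is again at least $3/2$ because $l\geq5$. A highest
weight in $M$ takes a value at most 1. So {\it every nontrivial irrep in $M$
is $U$ or $U^*$}.

There are exactly three $\rep{10}$'s in $M$. They all lie in $L$, and they
contain both $u$ and $u^c$. We consider the three series in turn.

For $so(N)$ the representation $U$ is real. It occurs an even number of times
in $M$, so it cannot give three $\rep{10}$'s.

For $su(N)$, each $\rep{10}$ can be taken either in the copies of $U$ or in
the copies of $U^*$, so two of the three are on the same side. The mass form
vanishes on each side. Then $m_u$ has a vanishing $2\times2$ block and is
singular.

For $sp(N)$, the number of copies of $U$ divides 3. With three copies,
$\omega$ is the form of $U$ times the unit matrix in family space, so the
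three up-type masses are equal. With one copy, $U$ contains $3(\cF+\cF^*)$
and $N\geq45$. This proves the necessity in (C).

For the converse let $N=45+n_s$, and take
\begin{equation}
M=U\, ,\qquad L=3\cF\oplus n_s\rep1\, ,\qquad\fh=su(5)\, .
\end{equation}
On $L\oplus JL$ a generator of $sp(N)$ has the form
\begin{equation}
\left(\begin{array}{cc}\alpha&\beta^\dagger\\ \beta&-\alpha^T\end{array}
\right)\, ,\qquad\alpha=\alpha^\dagger\, ,\quad\beta=\beta^T\, .
\end{equation}
Up to sign, $\beta$ is the fermion mass matrix. The vector generators have
$\beta=0$, so every symmetric $\beta$ belongs to $\fm$.

For $\varphi_0$ we take $\alpha=vY$ on the $\rep{10}$'s and $\alpha=-3vY$ on
the $\crep5$'s. As in Section 4, this breaks $su(5)$ exactly to $\fs$, with
$m_X^2=25v^2/12$ and twelve Goldstone bosons. The block $\beta$ of
$\varphi_0$ can give the singlets an arbitrary Majorana mass matrix.

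Now let $\eta$ be any combination of neutral components of Higgs doublets.
Its block $\beta$ consists of arbitrary matrices $m_u$, $m_d$, $m_e$, and an
arbitrary $3\times n_s$ Dirac matrix $m_\nu$. This already completes the
proof of (C).

The masses are nevertheless tied to $m_W$. Each Dirac mass appears twice in
$\beta$, so $\Tr\beta^\dagger\beta=2\mu^2$, where
\begin{equation}
\mu^2=3\,\Tr(m_u^\dagger m_u+m_d^\dagger m_d)
+\Tr(m_e^\dagger m_e+m_\nu^\dagger m_\nu)\, .
\end{equation}
Since ${\rm Tr}_MT_3^2=12$, we have
$|\eta|^2=(2\,\Tr\alpha^2+4\mu^2)/12$. Equation (\ref{mW}) then gives
\begin{equation}
\mu^2+\frac12\Tr\alpha^2=12\,m_W^2\, .
\end{equation}
The only color-singlet doublets in $\cF\otimes\cF^*$ have $Y=\pm3/2$, so
$\alpha=0$ if $n_s=0$. If $n_s\geq1$, the block $\alpha$ can connect a
neutrino to a singlet, with any norm and without changing $\beta$.

In conclusion, {\it the mass matrices attainable with doublets are exactly
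those with $\mu^2=12m_W^2$ when $n_s=0$, and exactly those with
$\mu^2\leq12m_W^2$ when $n_s\geq1$}. In both cases $m_t\leq2m_W$ at the scale
where (\ref{lag}) is imposed. A sum rule of the same shape, with coefficient
8, is known in noncommutative geometry.~\cite{Co}

\section{Final comments}
\noindent
The aim of Ref.~\cite{CM2} was to obtain both Higgs fields from the same
irrep as the vector bosons. We have shown that this can be done with a
working Higgs mechanism, that the least rank for it is 14, and that the group
of that rank is unique. If the quarks are to have distinct nonzero masses and
there are to be no extra charged fermions, the three families must be unified
in one irrep of a symplectic group.

These results assume that the Georgi-Glashow $SU(5)$ is gauged in four
dimensions. They do not cover flipped $SU(5)$, partial unification, or
breaking by boundary conditions. The multiplet (\ref{V}) is enormous, and we
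do not offer it as a perturbative model. Its purpose is to show that asking
for the observed charged masses cannot raise the bound in (A).

One wish of Ref.~\cite{CM2} cannot be met by any of these theories, namely
that there be no massless scalar leptoquarks. Suppose that $\varphi_0$ leaves
exactly $\fs$ unbroken. The scalars that are not absorbed have the character
$\fg-2\fh+\fs$. The first two terms are invariant under the Weyl group of
$su(5)$, and $\fs$ contains neither the weight $e_4$ nor the weight $e_1$. So
a physical Higgs doublet, which contains $e_4$, always comes with a physical
colored scalar of weight $e_1$. Since (\ref{lag}) has no potential, this
scalar is massless at tree level. A realistic theory therefore needs a
potential, generated radiatively or added to (\ref{lag}), which must also
select the vacuum. Adding one does not affect (A) or the necessity in (C),
whose proofs use only the field content and the couplings in $D$. We have not
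determined this potential.

\end{document}
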